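# Thermal creep of incommensurate Frenkel-Kontorova chains and lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tilted Frenkel-Kontorova chain of irrational mean spacing $\omega$ is pinned until the tilt $F$ reaches the depinning force $F_d(\omega)$. At temperature $T>0$ it is expected to creep, with an exponentially small velocity $v$.

We prove the Arrhenius law $-T\log v\to B(\omega,F)$ as $T\to0$ for the infinite chain, for every irrational $\omega$ and every $F>0$. The activation energy $B(\omega,F)$ is the limit of the depths of the deepest energy wells of the periodic approximants. It is positive exactly when $F<F_d(\omega)$, and as $F\to0$ it tends to Mather's $\Delta W(\omega)$. It extends continuously to the rotation symbols $p/q\pm$, where it reaches zero at the depinning forces for discommensurations found by Baesens, MacKay and Qin. The law holds also for lattices of any dimension with non-resonant mean spacing. No hyperbolicity, genericity or Diophantine condition is needed.

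## 1. Introduction

A Frenkel-Kontorova (FK) lattice has a real variable $x_n$ at each site $n\in\mathbb Z^d$. The case $d=1$, the FK chain, is used to describe charge density waves and adsorbed rows of atoms. With tilt $F\ge0$, the formal energy is
$$W_F(x)=\sum_{n\in\mathbb Z^d}\Big(\sum_{i=1}^d h^i(x_n,x_{n+e_i})-Fx_n\Big).$$
Throughout, each $h^i$ is $C^2$ with bounded second derivative, and
$$h^i(x+1,x'+1)=h^i(x,x'),\qquad -K\le h^i_{12}\le-c<0,\tag{1.1}$$
where subscripts denote partial derivatives. The usual example is $\frac12(x'-x)^2+\frac{k}{4\pi^2}\cos2\pi x$. At temperature $T$ the lattice evolves by
$$dx_n=-\partial_nW_F(x)\,dt+\sqrt{2T}\,dw_n,\tag{1.2}$$
with independent Brownian motions $w_n$. The solution starting from $x_n=\omega\cdot n$ has an *average velocity* $v(\omega,F,T)=\lim_{t\to\infty}x_n(t)/t$ (Proposition 2.1). The *mean spacing* $\omega\in\mathbb R^d$ is called *non-resonant* if $\omega\cdot m\notin\mathbb Z$ for all non-zero $m\in\mathbb Z^d$.

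The *depinning force* $F_d(\omega)\ge0$ is the supremum of the tilts at which $W_F$ has an equilibrium with $x_n-\omega\cdot n$ bounded. For chains at $T=0$ it separates pinning from sliding [BM, QW]. For irrational $\omega$, it vanishes if and only if the twist map generated by $h^1$ has a rotational invariant circle of rotation number $\omega$ [QW]. Baesens, MacKay and Qin [BMQ] proved that $F_d$ has one-sided limits $F_d(p/q\pm)$ at the rationals, and related them to the depinning of discommensurations. The application they propose is to conduction in charge density wave materials below the depinning force, which is caused by thermal noise. Our subject is the rate of this thermally activated motion.

To state the results we need periodic configurations. For $\rho\in\mathbb Q^d$ with least common denominator $q$, let
$$\Gamma=\{m\in\mathbb Z^d:\rho\cdot m\in\mathbb Z\},\qquad X_\rho=\{x: x_{n+m}=x_n+\rho\cdot m\ \text{ for all } n\in\mathbb Z^d,\ m\in\Gamma\}.$$
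The *cell* $\mathbb Z^d/\Gamma$ has $q$ sites, so $X_\rho\cong\mathbb R^q$. Let $H_F:X_\rho\to\mathbb R$ be the sum defining $W_F$, taken over one cell. A *well* is a bounded connected component $D$ of a set $\{H_F<\lambda\}$, and its *depth* is $\lambda-\min_DH_F$. For $F>0$ put
$$B(\rho,F)=\text{the supremum of the depths of the wells of }H_F,$$
or $0$ if there are none. For $F=0$ take a minimiser $b$ of $H_0$ and put
$$B(\rho,0)=\Delta W(\rho)=\inf_\gamma\max_s H_0(\gamma(s))-H_0(b),$$
where $\gamma$ ranges over the paths from $b$ to $b+1$. For chains this is the action difference between minimax and minimising periodic orbits. Mather [Mat1] proved that it has a limit $\Delta W(\omega)$ at each irrational, and such action differences give the flux through the gaps of a cantorus [MMP].

We prove three theorems.

**Theorem A.** *Let $\omega\in\mathbb R^d$ be non-resonant. The limit $B(\omega,F)=\lim_{\rho\to\omega}B(\rho,F)$ exists, uniformly in $F\ge0$. For every $F>0$, the velocity is positive for small $T$, and*
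$$\lim_{T\to0}\,-T\log v(\omega,F,T)=B(\omega,F).$$

In any dimension we write $\Delta W(\omega)=B(\omega,0)$.

**Theorem B.** *Let $\omega$ be non-resonant. Then $B(\omega,\cdot)$ is non-increasing and $2$-Lipschitz, and*
$$C^{-1}\big(F_d(\omega)-F\big)_+^2\le B(\omega,F)\le2\big(F_d(\omega)-F\big)_+\qquad(F\ge0),\tag{1.3}$$
*where $C$ depends only on the $h^i$. If the $h^i$ are $C^3$ with bounded third derivative, the lower bound holds also with exponent $3/2$.*

**Corollary 1.1.** *For a chain of irrational mean spacing,*
$$\lim_{F\searrow0}\lim_{T\to0}\,-T\log v(\omega,F,T)=\Delta W(\omega).$$
*The twist map has a rotational invariant circle of rotation number $\omega$ if and only if $T\log v(\omega,F,T)\to0$ for every $F>0$.*

For chains there is an explicit version, which applies to rational mean spacings too. A reduced fraction $p/q$ with $q\ge2$ is the mediant of two Farey neighbours $p_-/q_-<p_+/q_+$. We call the open interval between them the *Farey interval* of $p/q$.

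**Theorem C.** *Let $d=1$, let $\omega$ be any real number in the Farey interval of $p/q$, and let $F>4K/q$. Then*
$$B\Big(\frac pq,F+\frac{4K}q\Big)\le\liminf_{T\to0}(-T\log v)\le\limsup_{T\to0}(-T\log v)\le B\Big(\frac pq,F-\frac{4K}q\Big).$$
*Moreover $|B(\omega,F)-B(p/q,F)|\le24K/q$ for all $F\ge0$. At every rational $p/q$ the one-sided limits $B(p/q\pm,F)$ exist, and they satisfy (1.3) with $F_d(p/q\pm)$ in place of $F_d(\omega)$.*

**Remark:** The idea that transport in FK chains is activated over a Peierls-Nabarro barrier comes from physics. See [PA] for the barrier of incommensurate chains, and [BDPP] for a phenomenological theory and simulations. For a fixed finite number of particles, the role of the deepest well is classical [FW, HKS]. Large finite systems whose coupling grows with their size are treated in [BFG, DL].

Those results do not determine $v$. In an infinite lattice every fluctuation, however costly, occurs somewhere, and its effect has exponentially long to spread. In commensurate systems this changes the exponent. Büttiker and Landauer [BL] predicted half the nucleation energy for the sine-Gordon chain, and reductions of this kind are theorems for the Ising model [DS, CM]. Theorem A shows that no reduction occurs at non-resonant mean spacing. We know of no earlier proof of an Arrhenius law for an infinite incommensurate FK chain.

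The proof rests on a property of the deepest well of a cell: its bottom can be moved to the next translate at optimal cost without leaving the layer between the two. We cut these layers into finite *bricks*, and compare the infinite lattice with stacks of bricks. Cutting and gluing where two configurations are close is Mather's device for the continuity of the Peierls barrier [Mat2]; see also [MR, WMWQ, BMQ]. Here the errors of all the cuts are absorbed in a small change of tilt, so they do not accumulate.

Section 2 contains preliminaries. Section 3 is the deterministic part of the argument. Section 4 proves the main results and Section 5 discusses them. Two appendices supply the probabilistic tools.

## 2. Preliminaries

### 2.1 Noisy gradient flow and average velocity

We write $|n|$ for the $\ell^1$ norm on $\mathbb Z^d$. Configurations are ordered sitewise, and $x\ll y$ means strict inequality at each site. The symbols $x\vee y$, $x\wedge y$ and $[x,y]$ denote the maximum, minimum and order interval. The translations are $(\sigma_{mk}x)_n=x_{n-m}+k$, for $m\in\mathbb Z^d$ and $k\in\mathbb Z$.

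If $x$ and $y$ differ at finitely many sites, then $W_F(x)-W_F(y)$ is defined, and we put $\|x-y\|=\sum_n|x_n-y_n|$. For $x,y\in X_\rho$, this norm is summed over one cell. By (1.1) we have the standard inequality [ALD]
$$W_F(x\vee y)+W_F(x\wedge y)\le W_F(x)+W_F(y).\tag{2.1}$$
It holds term by term, so it applies to finite energy differences and to $H_F$.

The drift in (1.2) is Lipschitz in the norm $\sum_n e^{-|n|}|x_n|$, so (1.2) can be solved pathwise in that space. Adding an integer to a solution gives a solution. Since $h^i_{12}<0$, the flow is *monotone*: ordered initial data driven by the same noise stay ordered. The same holds on a finite set of sites with ordered boundary data.

The following proposition is proved in Appendix A. It allows us to find $v$ from a finite region of space-time.

**Proposition 2.1.** *Fix $\omega$ and $F$. There are constants $C$ and $C_0\in\mathbb N$, independent of $T\in[0,1]$, and a number $v=v(\omega,F,T)$ with $|v|\le C$, such that the following hold.*

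*(i) The solution with $x_n(0)=\omega\cdot n$ satisfies $\mathbb E|x_n(t)-\omega\cdot n-vt|\le Ct^{3/4}$ for $t\ge1$.*

*(ii) Let $t\in\mathbb N$, $N=C_0t$, and $\omega_N\in N^{-1}\mathbb Z^d$ with $|\omega_N-\omega|_\infty\le1/N$. Let $\bar x$ be the solution with $\bar x_n(0)=\omega_N\cdot n$, driven by $N\mathbb Z^d$-periodic noise which is independent within a period. Then $\mathbb E|\bar x_0(t)-vt|\le Ct^{3/4}$.*

### 2.2 Periodic configurations

Fix $\rho$ and write $X=X_\rho$. Let $S=\sigma_{mk}$ be a translation with $k-\rho\cdot m=1/q$. Any translation $\sigma_{m'k'}$ acts on $X$ as $S^{q(k'-\rho\cdot m')}$. For $x\in X$,
$$S^qx=x+1,\qquad\sum_{\rm cell}(Sx-x)_n=1,\qquad H_F(Sx)=H_F(x)-F.$$
We call $a\in X$ *Birkhoff* if $a\le Sa$. Then $j\mapsto(S^ja)_0$ is non-decreasing and gains $1$ every $q$ steps. Since $(S^ka)_n=(S^{k+q\rho\cdot n}a)_0$, it follows that
$$|(S^ka)_n-a_0-\rho\cdot n-k/q|\le1.\tag{2.2}$$

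Integrating (1.1) gives $h^i(x,x')\ge\frac c4(x'-x)^2-C$. So $H_0$ grows quadratically in the oscillation of $x_n-\rho\cdot n$. Consequently, for $F>0$, a subset of $X$ is bounded if $H_F$ and $\min_n(x_n-\rho\cdot n)$ are bounded above on it. For sets which are also bounded below, this holds uniformly for $F$ in bounded subsets of $[0,\infty)$. We refer to these facts as *coercivity*.

Define the *excess* of $y\in X$ by
$$\operatorname{ex}_F(y)=\max_{z\le y}\big(H_F(y)-H_F(z)\big)\ge0 .$$
For $F>0$, coercivity shows that the maximum exists and is continuous in $y$. For $F=0$ it equals $H_0(y)-\min H_0$. The excess is $S$-invariant and non-increasing in $F$. By (2.1),
$$H_F(x\vee y)\le H_F(x)+\operatorname{ex}_F(y),\qquad\operatorname{ex}_F(x\vee y)\le\operatorname{ex}_F(x)+\operatorname{ex}_F(y).\tag{2.3}$$
To obtain the second inequality, apply the first twice to $(z\vee x)\vee y$, where $z\le x\vee y$. The first inequality also gives
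$$\operatorname{ex}_F(y)=\max_{z_0\le z\le y}\big(H_F(y)-H_F(z)\big)\quad\text{if }z_0\le y\text{ and }\operatorname{ex}_F(z_0)=0.\tag{2.4}$$

**Lemma 2.2.** *Let $a$ be a critical point of $H_F$, and let $z\le a$ have $\operatorname{ex}_F(z)=0$. If $z$ and $a$ agree at one site, then $z=a$.*

**Proof:** Otherwise there are neighbours $n,m$ with $z_n=a_n$ and $z_m<a_m$. Then $\partial_nW_F(z)>\partial_nW_F(a)=0$ by (1.1). Lowering $z$ slightly on $n+\Gamma$ lowers $H_F$, a contradiction. ∎

Fix a minimiser $b$ of $H_0$. It has $\operatorname{ex}_F(b)=0$ for all $F\ge0$. It is Birkhoff by Lemma 2.2, because $b\wedge Sb$ is a minimiser by (2.1) and agrees with $b$ somewhere.

## 3. Deepest wells and staircases

### 3.1 The deepest well of a cell

**Theorem 3.1.** *Fix $\rho$ and write $B(F)=B(\rho,F)$.*

*(i) If $F>0$ and $B(F)>0$, there is a Birkhoff $a\in X$ with $\operatorname{ex}_F(a)=0$ such that the component of $\{H_F<H_F(a)+B(F)\}$ containing $a$ is bounded, and $H_F\ge H_F(a)$ on it.*

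*(ii) For all $F>0$ and $\varepsilon>0$ there are a Birkhoff $a\in X$ with $\operatorname{ex}_F(a)=0$ and a path in $[a,Sa]$ from $a$ to $Sa$ on which $\operatorname{ex}_F\le B(F)+\varepsilon$.*

*(iii) $0\le B(F)-B(F')\le2(F'-F)$ for $0\le F\le F'$.*

**Proof:** Let $\beta(F)$ be the infimum of $\max_\gamma\operatorname{ex}_F$ over the paths $\gamma$ from $b$ to $b+1$. It is non-increasing, and $\beta(0)=B(0)$. In Steps 1–3 we fix $F>0$ and omit it from the notation.

*Step 1: $B\le\beta$.* Take a path from some $y$ to $S^jy$, $j\ge1$. Its translates join up to a path $\gamma:\mathbb R\to X$ running from $-\infty$ to $+\infty$ at every site. For any $x\in X$, the path $x\vee\gamma$ starts at $x$ and is unbounded. On it $H\le H(x)+\max_\gamma\operatorname{ex}$, by (2.3). Therefore
$$B\le\max\nolimits_\gamma\operatorname{ex}.\tag{3.1}$$

*Step 2: $B=\beta$, and (i).* We may assume $\beta>0$. Let $\mathcal C$ be the component of the open set $\{\operatorname{ex}<\beta\}$ containing $b$. Write $y\sim y'$ if $y$ and $y'$ lie in the same component of this set. By (2.3),
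$$y\sim y'\ \text{ and }\ \operatorname{ex}(z)=0\quad\Longrightarrow\quad y\vee z\sim y'\vee z.\tag{3.2}$$

Let $y\in\mathcal C$. Then $y\vee b\in\mathcal C$ and $H(y\vee b)<H(b)+\beta$. If $y\vee b\ge b+1$, then (3.2) with $z=b+1$ gives $b+1\in\mathcal C$, contrary to the definition of $\beta$. So $y\vee b\not\ge b+1$, and coercivity shows that $\mathcal C$ is bounded above.

The set $Z=\{y\in\mathcal C:y\ge b,\ \operatorname{ex}(y)=0\}$ is therefore compact. It is closed under $\vee$ by (3.2), so it has a largest element $a$. From $S^{-1}a\sim S^{-1}b$ and $S^{-1}b\le b$ we get $S^{-1}a\vee b\in Z$. Hence $S^{-1}a\le a$, and $a$ is Birkhoff.

Let $y\in\mathcal C$ with $y\ge a$, and let $z$ minimise $H$ on $\{z\le y\}$. Then $\operatorname{ex}(z)=0$, so $b\vee z\sim y\vee z=y$. Thus $b\vee z\in Z$, which gives $z\le a$ and $H(z)=H(a)$. This proves
$$\operatorname{ex}(y)=H(y)-H(a)\qquad(y\in\mathcal C,\ y\ge a).\tag{3.3}$$

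Now let $\gamma$ be any path from $a$ on which $H<H(a)+\beta$. We have $H(\gamma\vee a)\le H(\gamma)$, so by (3.3) the path $\gamma\vee a$ cannot reach the boundary of $\mathcal C$. Hence $H(\gamma)\ge H(a)$, and all such paths have a common upper bound. By coercivity, $a$ is the bottom of a well of depth $\beta$. So $B=\beta$ and (i) holds.

*Step 3: (ii) when $B>0$, with the same $a$.* As in Step 1, there is an unbounded path $\gamma\ge a$ from $a$ on which $\operatorname{ex}\le B+\varepsilon$. Apply (i) to $Sa$. There is a first time $s_*$ at which $H(\gamma\vee Sa)-H(Sa)$ equals $B$, and this difference is non-negative until then. By (2.1),
$$\operatorname{ex}(\gamma\wedge Sa)\le\operatorname{ex}(\gamma)-\big[H(\gamma\vee Sa)-H(Sa)\big].$$
Thus $\gamma\wedge Sa$ is a path in $[a,Sa]$, of excess at most $B+\varepsilon$, from $a$ to a point $z_\varepsilon=\gamma(s_*)\wedge Sa$ with $\operatorname{ex}(z_\varepsilon)\le\varepsilon$.

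Since $\gamma(s_*)\vee Sa\ne Sa$, the point $z_\varepsilon$ agrees with $Sa$ at some site. As $Sa$ is a local minimum of $H$, Lemma 2.2 and compactness give $z_\varepsilon\to Sa$ as $\varepsilon\to0$. For small $\varepsilon$ the segment from $z_\varepsilon$ to $Sa$ has excess less than $B$, and it completes the path.

*Step 4: (iii).* First we show that $\beta$ is locally Lipschitz on $[0,\infty)$. Given a path from $b$ to $b+1$, replace it by $\gamma\vee b$. Stop this path when it first becomes $\ge b+1$, and return to $b+1$ along $\gamma\vee(b+1)$ run backwards. By (2.3), this does not increase the maximal excess. By coercivity, for $F$ in a bounded set, the resulting paths with $\operatorname{ex}_F\le\beta(0)+1$ lie in a fixed compact subset of $\{y\ge b\}$. On that set $\operatorname{ex}_F$ is uniformly Lipschitz in $F$, by (2.4).

It remains to show that the left derivative of $B$, where it exists, is at least $-2$ at each $F'>0$ with $B(F')>0$. Take $a$ from Step 2 for the tilt $F'$. For $0<F<F'$, let $z_F$ minimise $H_F$ on $\{z\le a\}$. By (2.4),
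$$\operatorname{ex}_F(y)\le\operatorname{ex}_{F'}(y)+(F'-F)\|Sa-z_F\|\qquad(y\in[a,Sa]).$$
Step 3 and (3.1) then give $B(F)\le B(F')+(F'-F)\|Sa-z_F\|$.

The $z_F$ stay bounded as $F\nearrow F'$. Let $z$ be a limit point, and write $H=H_{F'}$. Then $z\le a$ and $H(z)=H(a)\le H(z\vee S^{-1}a)$. By (2.1), $H(z\wedge S^{-1}a)\le H(S^{-1}a)$, so $z\wedge S^{-1}a$ has zero excess. Also $z\not\le S^{-1}a$, because $H(z)<H(S^{-1}a)$. Lemma 2.2 gives $z\ge S^{-1}a$. Hence $\|Sa-z\|\le2$, which proves (iii).

*Step 5: (ii) when $B(F)=0$.* If $B(0)>0$, choose $F''\in(0,F)$ with $0<B(F'')<\varepsilon/2$. Apply Step 3 at $F''$, and use $\operatorname{ex}_F\le\operatorname{ex}_{F''}$. If $B(0)=0$, take $a=b$ and a path $\gamma$ from $b$ to $b+1$ with $\operatorname{ex}_0\le\varepsilon$. By (2.1), replacing it by $(\gamma\vee b)\wedge Sb$ does not increase $H_0$. ∎

### 3.2 Staircases

Fix a Birkhoff $a\in X_\rho$ and $\theta>0$. Put
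$$a^k=S^ka,\qquad\eta=2dK\theta .$$

**Definition 3.2.** A bond of $\mathbb Z^d$ is *$k$-thin* if $a^{k+1}-a^k\le\theta$ at both its ends. The *$k$-bricks* are the connected components of $\mathbb Z^d$ after the $k$-thin bonds are deleted. A *level function* is a map $\kappa:\mathbb Z^d\to\mathbb Z$ such that, whenever neighbours $n,m$ have $\kappa(n)<\kappa(m)$, we have $\kappa(m)=\kappa(n)+1$ and their bond is $\kappa(n)$-thin. The corresponding *staircase* is the configuration $u_n=a_n^{\kappa(n)}$.

Staircases are preserved by translations, maxima and minima, and by suprema of families which are bounded above at each site. Each $k$-brick either has $\kappa\le k$ throughout, and is called *above* $u$, or has $\kappa>k$ throughout, and is called *below* $u$.

Assume that all bricks are finite. The $k$-bricks are permuted by $\Gamma$, so each is disjoint from its translates by non-zero elements of $\Gamma$. Values given on a brick can therefore be extended periodically.

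**Lemma 3.3.** *Let $I$ be a $k$-brick. Let $y,y'$ be configurations which agree off $I$, and lie between $a^k$ and $a^{k+1}$ on $I$ and its neighbours. Let $\hat y,\hat y'\in X_\rho\cap[a^k,a^{k+1}]$ agree with $y,y'$ respectively on $I$, and with each other off $I+\Gamma$. Then*
$$\big|[W_F(y')-W_F(y)]-[H_F(\hat y')-H_F(\hat y)]\big|\le\eta\|y'-y\|.$$

**Proof:** Interpolate both pairs linearly, by $y^s$ and $\hat y^s$. The derivatives of the two energies in $s$ differ by
$$\sum_{n\in I}\big(\partial_nW_F(y^s)-\partial_nW_F(\hat y^s)\big)(y'_n-y_n).$$
The two interpolations agree on $I$. A neighbour outside $I$ is an end of a $k$-thin bond, so there they differ by at most $\theta$. Hence the first factor is at most $2dK\theta$ in modulus. ∎

**Proposition 3.4.** *In each part, assume that the bricks of $a$ are finite and let $u$ be a staircase.*

*(a) Let $\lambda=F'-F-\eta>0$ and $B(\rho,F')>0$, and take $a$ from Theorem 3.1(i) at tilt $F'$. Consider a path from $u$ of configurations $x\ge u$, equal to $u$ off a fixed finite set, on which $W_F(x)-W_F(u)<B(\rho,F')$. Then $W_F(x)-W_F(u)\ge\lambda\|x-u\|$ along the path.*

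*(b) Let $F'>0$ and $\lambda=F-F'-\eta>0$, and take $a$ from Theorem 3.1(ii) for $F'$ and $\varepsilon$. If $x\le u$ differs from $u$ at finitely many sites, then $W_F(x)-W_F(u)\ge\lambda\|x-u\|$.*

*(c) In the setting of (b), let $u'$ be a staircase whose level function $\kappa'\ge\kappa$ differs from $\kappa$ at finitely many sites. Then every configuration $x\ge u$ is joined to $x\vee u'$ by a path in $[x,x\vee u']$ on which $W_F-W_F(x)\le B(\rho,F')+\varepsilon$.*

**Proof:** (a) Put $u^k=u\vee a^k$ and $x^{(k)}=(x\vee u^k)\wedge u^{k+1}$. By (2.1),
$$W_F(x\vee u^k)-W_F(u^k)\ge\big[W_F(x\vee u^{k+1})-W_F(u^{k+1})\big]+\big[W_F(x^{(k)})-W_F(u^k)\big].$$
Summing over $k$ gives $W_F(x)-W_F(u)\ge\sum_k[W_F(x^{(k)})-W_F(u^k)]$, with finitely many non-zero terms.

The configurations $x^{(k)}$ and $u^k$ differ only on $k$-bricks $I$ above $u$. On such a brick and its neighbours $\kappa\le k+1$, so both lie between $a^k$ and $a^{k+1}$ there. Let $x^{k,I}\in X_\rho$ equal $x^{(k)}$ on $I$ and $a^k$ off $I+\Gamma$. Change $u^k$ to $x^{(k)}$ one brick at a time, and apply Lemma 3.3 each time. Since $\sum_{k,I}\|x^{k,I}-a^k\|=\|x-u\|$, we obtain
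$$W_F(x)-W_F(u)\ge\sum_{k,I}\big[H_{F'}(x^{k,I})-H_{F'}(a^k)\big]+\lambda\|x-u\|.\tag{3.4}$$

Along the path, each $x^{k,I}$ moves continuously from $a^k$. By Theorem 3.1(i), all the brackets are non-negative up to the first time that one of them reaches $B(\rho,F')$. By (3.4) there is no such time, and (a) follows.

(b) Repeat the derivation of (3.4) with the order reversed, using the layers $u\wedge a^k$ and the bricks below $u$. Now $x^{k,I}$ equals $(x\vee a^k)\wedge a^{k+1}$ on $I$ and $a^{k+1}$ off $I+\Gamma$. We obtain (3.4) with brackets $H_{F'}(x^{k,I})-H_{F'}(a^{k+1})$. These are non-negative because $\operatorname{ex}_{F'}(a^{k+1})=0$.

(c) Choose a site of $\{\kappa<\kappa'\}$ at which $\kappa$ is least, say equal to $k$, and let $I$ be its $k$-brick. On $I$ we have $\kappa\le k<\kappa'$, so $\kappa=k$ there. At the neighbours of $I$ we have $\kappa'\ge k$, so $\kappa\in\{k,k+1\}$. Thus $\kappa+1_I\le\kappa'$ is a level function. Repeating this, we pass from $u$ to $u'$ through staircases, adding one brick at a time.

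Consider one such step, starting from a staircase $\tilde u$. Let $\gamma$ be the path of Theorem 3.1(ii), and let $g(s)$ equal $S^k\gamma(s)$ on $I$ and $\tilde u$ elsewhere. Let $z\le g=g(s)$ differ from $g$ at finitely many sites. By (b) and (2.1), $W_F(z\vee\tilde u)\le W_F(z)$. Let $\hat z\in X_\rho$ equal $z\vee\tilde u$ on $I$ and $S^k\gamma(s)$ off $I+\Gamma$. Lemma 3.3 gives
$$W_F(g)-W_F(z)\le H_{F-\eta}(S^k\gamma(s))-H_{F-\eta}(\hat z)\le\operatorname{ex}_{F'}(\gamma(s))\le B(\rho,F')+\varepsilon .$$
Joining the steps gives a path $g$ from $u$ to $u'$ with this property. The required path is $x\vee g$, since $W_F(x\vee g)-W_F(x)\le W_F(g)-W_F(x\wedge g)$ by (2.1). ∎

**Definition 3.5.** The pair $(\rho,\theta)$ *covers* $\omega\in\mathbb R^d$ if, for every Birkhoff $a\in X_\rho$, the bricks are finite and there are $\alpha>0$ and staircases $u^\pm$ with
$$u_n^+\ge\omega\cdot n+\alpha|n|,\qquad u^-_n\le\omega\cdot n-\alpha|n|\qquad(n\in\mathbb Z^d).$$

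In that case $\bar u=\sup_j\sigma_{j,\lfloor\omega\cdot j\rfloor}u^-$ is a staircase, and
$$\omega\cdot n+u_0^--1\le\bar u_n\le\omega\cdot n.\tag{3.5}$$

**Lemma 3.6.** *(i) Let $r\in\mathbb N$, and suppose that $\Gamma$ has no element with $0<|m|\le2r$. Then $(\rho,1/r)$ covers every $\omega$ with $q|\omega-\rho|_\infty<1/(2r+1)$.*

*(ii) For $d=1$ and $q\ge2$, the pair $(p/q,2/q)$ covers every $\omega$ in the Farey interval of $p/q$.*

**Proof:** (i) Call a site thick if $a^{k+1}-a^k>1/r$ there. Since $\|a^{k+1}-a^k\|=1$, a cell has fewer than $r$ thick sites. A self-avoiding path of $2r$ bonds which are not $k$-thin would contain $r$ thick sites. Two of them would be congruent modulo $\Gamma$, which is excluded. So bricks have diameter less than $2r$.

Let $\phi(n)=\pm|n|/(2r+1)$, and let $A_k$ be the union of the $k$-bricks which meet $\{\phi\ge k\}$. On $A_k$ and its neighbours $\phi>k-1$, so all these sites lie in $A_{k-1}$. Hence $\kappa(n)=\min\{k:n\notin A_k\}$ is a level function, and $\phi<\kappa<\phi+2$. By (2.2), its staircase is within a bounded distance of $\rho\cdot n+\phi(n)/q$. Adding suitable integers gives $u^\pm$.

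(ii) We have $p_+q-pq_+=pq_--p_-q=1$ and $q=q_-+q_+$, and we may take $S=\sigma_{q_+p_+}$. For some $j$, the values of $Sa-a$ at $j$ and $j+1$ sum to at most $2/q$. So the bond $(n,n+1)$ is $k$-thin whenever
$$n-j\equiv kq_+\equiv-kq_-\pmod q.$$
Hence the bricks are finite, and $\lceil(n-j)/q_+\rceil$ and $1-\lceil(n-j)/q_-\rceil$ are level functions. By (2.2), their staircases are within a bounded distance of $np_+/q_+$ and $np_-/q_-$ respectively. Their maximum and minimum, shifted by integers, give $u^\pm$. ∎

## 4. Proofs of main results

### 4.1 Preparation

Let $\Lambda$ be a finite box centred at $0$, with set of outer neighbours $\partial\Lambda$, and let $u$ be a configuration. Identify $\mathbb R^\Lambda$ with the configurations equal to $u$ off $\Lambda$, and put $\Phi(x)=W_F(x)-W_F(u)$ there. Let $y^u(s)$ solve (1.2) on $\Lambda$, with initial and boundary data $u$. The next two lemmas are estimates of Freidlin-Wentzell type, proved in Appendix B.

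**Lemma 4.1.** *Let $E,V,\delta>0$. Suppose that every path from $u$ in $\{x\ge u\}\subset\mathbb R^\Lambda$ on which $\Phi<E$ stays in $\{x\ll u+V\}$. Then for small $T$ and all $\tau\ge1$,*
$$\mathbb P\big(y^u(s)\ll u+V\text{ for all }s\le\tau\big)\ge1-\tau e^{-(E-\delta)/T}.$$
*The same holds with the order reversed and $u-V$ in place of $u+V$.*

**Lemma 4.2.** *Let $E,V,\delta,A>0$ and $u'\in\mathbb R^\Lambda$. Suppose that every $x\in\mathbb R^\Lambda$ with $x\ge u-V-1$ is joined to the set $\{y\ge u'\}$ by a path on which $\Phi\le\Phi(x)+E$. Then for small $T$,*
$$\mathbb P\big(y^u(s)\gg u-V\text{ and }y^u(s)\not\ge u'\text{ for all }s\le e^{(E+\delta)/T}\big)\le e^{-A/T}.$$

The following comparison is the main step.

**Theorem 4.3.** *Let $(\rho,\theta)$ cover $\omega$, and let $F>\eta=2dK\theta$. Then $v=v(\omega,F,T)$ is positive for small $T$, and*
$$B(\rho,F+\eta)\le\liminf_{T\to0}(-T\log v)\le\limsup_{T\to0}(-T\log v)\le B(\rho,F-\eta).$$
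*In particular, by Theorem 3.1(iii), both limits are within $2\eta$ of $B(\rho,F)$.*

**Proof:** The two bounds use the same scheme. For a number $E>0$ chosen below, put
$$t=\lceil e^{4(E+1)/T}\rceil,\qquad A=4(d+1)(E+1)+1,$$
and take $N$, $\omega_N$ and $\bar x$ from Proposition 2.1(ii). Divide time into *rounds* of length $\tau\ge1$.

We shall choose a box $\Lambda$, independent of $T$, and a *good event* of probability at least $1-3e^{-A/T}$ which depends on the noise in $\Lambda$ during $[0,\tau]$. Translate this event to each site modulo $N$ and to each round meeting $[0,t]$. There are at most $N^d(t+1)=o(e^{A/T})$ translates, so for small $T$ they all occur with probability at least $1/2$. By Proposition 2.1(ii) and Markov's inequality, a bound on $\bar x_0(t)/t$ which is valid when they all occur is a bound on $v$, up to an error $O(e^{-(E+1)/T})$.

A *plane* will mean a configuration $\ell_n=\omega_N\cdot n+\text{const}$. For small $T$,
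$$|\ell_{j+n}-\ell_j-\omega\cdot n|\le1\qquad(n\in\Lambda\cup\partial\Lambda).\tag{4.1}$$

**(a) Upper bound on $v$.** If $B(\rho,F+\eta)=0$, the bound follows from $v\le C$. Otherwise take $F'>F+\eta$ with $E=B(\rho,F')>0$. Let $a$ and $\lambda$ be as in Proposition 3.4(a), and put $u=u^+$. Fix $\delta\in(0,E/2)$ and integers $V\ge E/\lambda$ and $m\ge A/\delta$. Put
$$\tau=e^{(E-2\delta)/T},\qquad M=u_0+mV+2 .$$
None of these choices involves $\Lambda$. Now choose $\Lambda$ so that $\alpha|n|\ge M$ on $\partial\Lambda$.

By Proposition 3.4(a) and Lemma 4.1, the probability that $y^u$ touches $u+V$ within time $\tau$ is at most $e^{-\delta/T}$. When it touches, restart it with initial and boundary data $u+V$. When it then touches $u+2V$, restart it from $u+2V$, and so on. The good event is that there are fewer than $m$ restarts by time $\tau$. By the strong Markov property, it fails with probability at most $e^{-m\delta/T}\le e^{-A/T}$.

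On the good event, monotonicity gives the following. A solution $x$ which starts below $u$ on $\Lambda$ satisfies $x_0(s)<u_0+mV$ for $s\le\tau$, as long as it has stayed below $u$ on $\partial\Lambda$.

Suppose that $\bar x\le\ell$ at the start of a round, and that all the good events occur. We claim that $\bar x\ll\ell+M$ throughout the round. If not, since $\bar x-\ell$ is periodic, there is a first time at which $\bar x_j=\ell_j+M$ for some $j$. By (4.1), the translate $\sigma_{j,\lceil\ell_j\rceil+1}u$ lies above $\ell$ on $j+\Lambda$ and above $\ell+M$ on $j+\partial\Lambda$. So at that time the good event at $j$ gives
$$\bar x_j<u_0+mV+\lceil\ell_j\rceil+1\le\ell_j+M,$$
a contradiction.

By induction on the rounds, $\bar x_0(t)\le M(t/\tau+1)$. Hence $v\le2M/\tau$ for small $T$. Let $\delta\to0$ and $F'\searrow F+\eta$.

**(b) Lower bound on $v$.** Fix $F'\in(0,F-\eta)$ and $\delta\in(0,\frac12)$. Let $a$ and $\lambda$ be as in Proposition 3.4(b), with $\varepsilon=\delta$. Put
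$$E=B(\rho,F')+\delta,\qquad\tau=e^{(E+\delta)/T}.$$
Choose an integer $V$ with $\lambda V>A+E+1$. By Proposition 3.4(b) and Lemma 4.1, for any fixed staircase $\tilde u$, any fixed box and small $T$,
$$\mathbb P\big(y^{\tilde u}(s)\gg\tilde u-V\text{ for all }s\le\tau\big)\ge1-e^{-A/T}.\tag{4.2}$$

Choose an integer $M\ge V+2-u_0^-$, and define the staircases
$$u=u^-\vee(\bar u-M),\qquad u'=(u-V-1)\vee(u^-+M+1).$$
Then $u_n\le\omega\cdot n$ everywhere, $u_0-V\ge2-M$, and $u_0'-V\ge3$. By (3.5) we can choose $\Lambda$ so large that, off $\Lambda$,
$$u_n\le\omega\cdot n-M\quad\text{and}\quad u_n^-+M+1<u_n-V-1.$$

Proposition 3.4(c), applied to $u-V-1$ and $u'$, supplies the hypothesis of Lemma 4.2. So, except with probability $2e^{-A/T}$, the process $y^u$ stays strictly above $u-V$ on $[0,\tau]$ and enters $\{y\ge u'\}$ by time $\tau$. From the moment of entry it dominates a copy of $y^{u'}$, because $u\ge u'$ off $\Lambda$. Apply (4.2) to this copy. We conclude that the good event
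$$y_0^u(s)>2-M\ \text{ for all }s\le\tau,\qquad y^u_0(\tau)>3$$
has probability at least $1-3e^{-A/T}$.

Suppose that $\bar x\ge\ell$ at the start of a round, and that all the good events occur. By (4.1), the translate $\sigma_{j,\lfloor\ell_j\rfloor-1}u$ lies below $\ell$ on $j+\Lambda$ and below $\ell-M$ on $j+\partial\Lambda$. As long as $\bar x\ge\ell-M$, the good event at $j$ therefore gives
$$\bar x_j>2-M+\lfloor\ell_j\rfloor-1>\ell_j-M .$$
As in (a), it follows that $\bar x\gg\ell-M$ throughout the round. The comparison thus holds up to the end of the round, where it gives $\bar x\ge\ell+1$.

By induction, $\bar x_0(t)\ge\lfloor t/\tau\rfloor-M$. Hence $v\ge1/(2\tau)$ for small $T$. Let $\delta\to0$ and $F'\nearrow F-\eta$. ∎

### 4.2 Proof of Theorem A

Fix $r\in\mathbb N$ and put $\eta=2dK/r$. By non-resonance, $\omega$ has a neighbourhood $U$ in which no rational vector has a period $m\in\Gamma$ with $0<|m|\le2r$. By Dirichlet's approximation theorem, $U$ contains a rational $\rho$ with $q|\omega-\rho|_\infty<1/(2r+1)$. By Lemma 3.6(i), the pair $(\rho,1/r)$ covers every point of some neighbourhood $U'\subset U$ of $\omega$.

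A rational $\rho'\in U'$ is covered by both $(\rho,1/r)$ and $(\rho',1/r)$. Applying Theorem 4.3 twice at the mean spacing $\rho'$ gives
$$|B(\rho',F)-B(\rho,F)|\le4\eta\qquad(F>\eta).$$
By Theorem 3.1(iii), the difference is at most $6\eta$ for all $F\ge0$. Since $r$ is arbitrary, the limit $B(\omega,F)$ exists, uniformly in $F$.

Now apply Theorem 4.3 at the mean spacing $\omega$. For $F>\eta$, the lower and upper limits of $-T\log v$ are within $2\eta$ of $B(\rho,F)$, and so within $6\eta$ of $B(\omega,F)$. Let $r\to\infty$. ∎

### 4.3 Proof of Theorem B and its Corollary

Monotonicity and the Lipschitz bound pass to the limit from Theorem 3.1(iii).

**(a) Upper bound.** Suppose that $F_1>0$ and $B(\omega,F_1)>0$. For rational $\rho$ near $\omega$, Theorem 3.1(i) gives a Birkhoff equilibrium $a$ at tilt $F_1$, and we may take $a_0\in[0,1]$. By (2.2), as $\rho\to\omega$ a subsequence converges sitewise to an equilibrium within a bounded distance of $\omega\cdot n$. So $F_1\le F_d(\omega)$. Thus $B(\omega,\cdot)$ vanishes beyond $F_d(\omega)$, and the Lipschitz bound gives the right side of (1.3).

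**(b) Lower bound.** Let $0<F<F_1$, and let $y$ be an equilibrium at tilt $F_1$ with $y_n-\omega\cdot n$ bounded. For finitely supported $\xi\ge0$, Taylor's theorem gives
$$W_F(y+\xi)-W_F(y)\ge(F_1-F)\|\xi\|-C\|\xi\|^2.\tag{4.3}$$

Take $(\rho,1/r)$ covering $\omega$ as in Section 4.2, with $\eta<F$, and let $0<F'<F-\eta$. Apply Proposition 3.4(c) to $x=y$, with $u=\bar u-M$, $u'=u\vee(u^-+M)$ and $M$ a large integer. Along the resulting path $y+\xi$, the norm $\|\xi\|$ passes through the value $(F_1-F)/(2C)$. By (4.3),
$$B(\rho,F')+\varepsilon\ge(F_1-F)^2/(4C).$$
Let $\varepsilon\to0$, $r\to\infty$, $\rho\to\omega$ and $F'\to F$, and take the supremum over $F_1$. This proves (1.3) for $F>0$. The case $F=0$ follows by continuity.

**(c) The exponent $3/2$.** Let $0<F<F_1<F_d(\omega)$. By (b), $B(\rho,F_1)>0$ for $\rho$ near $\omega$, so $H_{F_1}$ has a local minimum $a$. Its Hessian is non-negative, so for periodic $\xi\ge0$,
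$$H_F(a+\xi)-H_F(a)\ge(F_1-F)\|\xi\|-C\|\xi\|^3,$$
with $C$ independent of $\rho$. By Steps 1 and 2 of the proof of Theorem 3.1, there is an unbounded path in $\{x\ge a\}$ from $a$ on which $H_F\le H_F(a)+B(\rho,F)+\varepsilon$. Maximising the right side over $\|\xi\|$ bounds $B(\rho,F)$ below by a fixed positive multiple of $(F_1-F)^{3/2}$. Let $\rho\to\omega$ and $F_1\to F_d(\omega)$. ∎

**(d) Proof of Corollary 1.1.** The formula follows from Theorem A and the continuity of $B(\omega,\cdot)$. By (1.3), $B(\omega,\cdot)$ vanishes identically if and only if $F_d(\omega)=0$. By [QW], this is equivalent to the existence of the invariant circle. ∎

### 4.4 Proof of Theorem C

The first statement is Theorem 4.3 together with Lemma 3.6(ii), for which $\eta=4K/q$.

A reduced fraction $P/Q$ in the Farey interval of $p/q$ has $Q\ge q$, and lies also in its own Farey interval. Applying Theorem 4.3 twice gives
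$$|B(P/Q,F)-B(p/q,F)|\le8K/q+8K/Q\le16K/q\qquad(F>4K/q).$$
By Theorem 3.1(iii), the difference is at most $24K/q$ for all $F\ge0$. This bound passes to irrational $\omega$ by Theorem A.

Now let $p/q$ be any rational, with upper Farey neighbour $p'/q'$. For $j\ge1$, the Farey interval of $(jp+p')/(jq+q')$ has left endpoint $p/q$. On this interval $B(\cdot,F)$ varies by at most $48K/(jq+q')$. So $B(p/q+,F)$ exists, and similarly $B(p/q-,F)$.

Finally, $F_d(\omega)\to F_d(p/q\pm)$ as $\omega$ tends to $p/q$ from the right or left respectively [BMQ, Theorem A]. So (1.3) passes to the limit along irrational $\omega$. ∎

## 5. Discussion

Mather introduced $\Delta W$ as a criterion for the absence of invariant circles. Corollary 1.1 shows that it is also the activation energy for thermal creep of the infinite chain at small tilt. The function $B(\omega,\cdot)$ connects the two usual measures of pinning: it starts at $\Delta W(\omega)$ and reaches zero at $F_d(\omega)$. For the usual example, Theorem B gives $C^{-1}F_d^{3/2}\le\Delta W\le2F_d$.

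Theorem C gives the thresholds of [BMQ] a meaning at positive temperature. A chain whose irrational mean spacing is slightly above $p/q$ carries a low density of advancing discommensurations. As this density tends to zero, its activation energy tends to $B(p/q+,F)$, which is positive exactly when $F<F_d(p/q+)$.

We add two technical comments.

1. The activation energy is a mountain-pass height. Constraining one particle, relaxing the others and maximising over the constraint need not give this height; see [BMQ, Appendix A].
2. The bound on the second derivatives is used globally, because noise makes the spacings unbounded.

Our results leave the following questions open.

1. What is the exact exponent at a resonant mean spacing, for general $h^i$? For $\omega=p/q$ with $q\ge2$ and $F>4K/q$, Theorem C determines it only to within $8K/q$. Nucleation of pairs of discommensurations, as in [BL, BMQ], should account for the remainder.
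2. Can the limits in Corollary 1.1 be exchanged, with $v/F$ in place of $v$? This would make $\Delta W$ the activation energy of the linear mobility as well.
3. What is the prefactor in the Arrhenius law, and how does it depend on the continued fraction of $\omega$?

## Appendix A: Existence of the average velocity

We prove Proposition 2.1 by martingale concentration, as used by Kesten [Ke] in first-passage percolation, followed by approximate additivity. All constants are independent of $T\le1$.

Let $x,y$ be solutions driven by $w,\tilde w$, and put $\Delta_m=|x_m(0)-y_m(0)|$. Gronwall's inequality in the norm $\sum_me^{-|m-n|}|z_m|$ gives
$$|x_n(t)-y_n(t)|\le\sum_me^{Ct-|m-n|}\Big(\Delta_m+2\sup_{s\le t}|w_m(s)-\tilde w_m(s)|\Big).\tag{A.1}$$

Suppose that $w=\tilde w$, and let $k=\lceil\max_{|m-n|\le R}\Delta_m\rceil$. The solution starting from $x(0)\wedge(y(0)+k)$ stays below $y+k$. Compare it with $x$ by (A.1), and then exchange $x$ and $y$. This gives
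$$|x_n(t)-y_n(t)|\le1+\max_{|m-n|\le R}\Delta_m+\sum_{|m-n|>R}e^{Ct-|m-n|}\Delta_m.\tag{A.2}$$
Let $\|\cdot\|_*$ be the $L^{8d}$ norm of a random variable, and take $R$ to be a large multiple of $1+t$. Then, also for random initial data,
$$\|x_n(t)-y_n(t)\|_*\le1+C(1+t)^{1/8}\sup_m\|\Delta_m\|_*.\tag{A.3}$$

Now let $x_n(0)=\omega\cdot n$ and $f(t)=\mathbb Ex_0(t)$. Translation invariance and monotonicity give $|\mathbb Ex_n(t)-\omega\cdot n-f(t)|\le1$. Comparison with the noiseless solution, by (A.1), gives $\|x_n(s)-\omega\cdot n\|_*\le C$ for $s\le1$.

Let $t\in\mathbb N$, and resample the noise increments on one interval $[j-1,j]$. By (A.1), each $x_m(j)$ changes by at most $C$ in $\|\cdot\|_*$. By (A.3), $x_n(t)$ changes by at most $Ct^{1/8}$. So the martingale differences of $x_n(t)$ have norm at most $Ct^{1/8}$, and Burkholder's inequality gives
$$\|x_n(t)-\omega\cdot n-f(t)\|_*\le Ct^{5/8}.\tag{A.4}$$

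Compare $x$ with the solution restarted at time $t$ from $\omega\cdot n+\lfloor f(t)\rfloor$. By (A.3) and (A.4),
$$|f(t+s)-f(t)-f(s)|\le C(t+s)^{3/4}.$$
Since $\sum t^{3/4}/t^2<\infty$, the theorem of de Bruijn and Erdős on nearly subadditive sequences [dBE] shows that $f(t)/t$ has a limit $v$ along the integers. Summing the case $s=t$ over dyadic scales shows that $v$ is finite and $|f(t)-vt|\le Ct^{3/4}$. In particular $|v|\le C$. With (A.4) this proves (i) for integer $t$. The same restart, with $s<1$, handles other $t$.

For (ii), let the periodic noise agree with $w$ on the cube $(-N/2,N/2]^d$, and take $C_0$ large. Changing the initial data from $\omega\cdot n$ to $\omega_N\cdot n$ changes $x_0(t)$ by at most $C$, by (A.2) with $R=N$. Changing the noise then changes it by at most $C$ in mean, by (A.1). ∎

## Appendix B: Two estimates in a finite box

Let $\Psi:\mathbb R^\Lambda\to\mathbb R$ have Lipschitz gradient and grow quadratically, as $\Phi$ does. The diffusion $Y$ with generator $L=T\Delta-\nabla\Psi\cdot\nabla$ is reversible for the finite measure $\mu=e^{-\Psi/T}dx$. Write $\mathbb P_\mu=\int\mathbb P_x\,d\mu(x)$, without normalisation. For any $R$ and $\delta>0$,
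$$\mathbb P_\mu\big(Y\text{ hits }\{\Psi=R\}\text{ by time }\tau\big)\le C\tau e^{-(R-\delta)/T}\qquad(\tau\ge1,\ T\le1).\tag{B.1}$$

To see this, take $f\in C_c^\infty$ equal to $1$ on $\{\Psi=R\}$ and supported in $\{\Psi>R-\delta\}$. On the event in (B.1), either $Y(0)\in\operatorname{supp}f$, or $\int_0^\tau|Lf(Y)|\,ds\ge\frac12$, or the martingale part of $f(Y)$ reaches $\frac12$. By stationarity and the inequalities of Markov and Doob, each of these has measure at most $C\tau\mu(\operatorname{supp}f)$.

**Proof of Lemma 4.1:** We may assume $\delta<E$. Put $\delta'=\delta/4$ and
$$\Psi(x)=\Phi(x)+k\sum_{n\in\Lambda}(u_n-x_n)_+^2.$$
For $x\le u+V$ and $\xi=(u-x)_+$, we have $\Phi(x)\ge\Phi(x\vee u)-C\|\xi\|-C\|\xi\|^2$. So for large $k$, $\Psi(x)\ge\Phi(x\vee u)-\delta'$ on $\{x\le u+V\}$.

Let $D$ be the component of $\{\Psi<E-\delta'\}$ containing $u$. If a path $\gamma$ in $D$ from $u$ touched $u+V$, then $\gamma\vee u$, stopped at the first contact, would contradict the hypothesis. Hence $D\subset\{x\ll u+V\}$.

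Take a small cube $Q=[u,u+r]\subset D$ on which $\Psi\le\delta'$. The extra term in $\Psi$ pushes upwards, so $Y\ge y^u$ if $Y(0)\in Q$. Therefore, if $y^u$ touches $u+V$, then $Y$ has hit $\{\Psi=E-\delta'\}$. By (B.1), the probability that this happens by time $\tau$ is at most
$$C\tau e^{-(E-2\delta')/T}/\mu(Q)\le C'\tau e^{-(E-3\delta')/T}.$$
For small $T$ this gives the lemma. The version with reversed order is symmetric. ∎

**Proof of Lemma 4.2:** We use chains of balls, in the spirit of [HKS]. Take $\Psi=\Phi$ and $Q=[u-1,u]$. If $Y(0)\in Q$, then $y^u-1\le Y\le y^u$. Choose $R>\max_Q\Phi+E+\delta+A+2$, and let
$$D=\{x:\ x\gg u-V-1,\ x\not\ge u',\ \Phi(x)<R\},$$
a bounded open set. On the event of the lemma, $Y$ either hits $\{\Phi=R\}$ by time $\tau=e^{(E+\delta)/T}$ or stays in $D$ until then. By (B.1), the first alternative has $\mathbb P_\mu$-measure $o(e^{-A/T})\mu(Q)$.

For $x\in\overline D$, prolong the path in the hypothesis slightly, so that it ends in $\{y\gg u'\}$. Cover it by small open balls $O_0\ni x,O_1,\dots,O_l$, each overlapping the next, such that $O_l\subset\{y\gg u'\}$ and $\Phi\le\inf_{O_0}\Phi+E+\delta/2$ on all of them.

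Any $f\in C_c^\infty(D)$ vanishes on $O_l$. The Poincaré inequality on successive balls gives
$$\int_{O_0}f^2\,dx\le C\int_{\cup_i O_i}|\nabla f|^2\,dx.$$
Finitely many of the balls $O_0$ cover $\overline D$, so
$$\int f^2\,d\mu\le Ce^{(E+\delta/2)/T}\int|\nabla f|^2\,d\mu .$$
The first Dirichlet eigenvalue of $-L$ in $D$ is therefore at least $C^{-1}Te^{-(E+\delta/2)/T}$. So the second alternative has $\mathbb P_\mu$-measure at most $\mu(D)\exp(-C^{-1}Te^{\delta/(2T)})$. This is also $o(e^{-A/T})\mu(Q)$, and dividing by $\mu(Q)$ finishes the proof. ∎
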